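\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\mR}{{\mathbb R}}
\newcommand{\mX}{{\mathbb X}}
\newcommand{\mY}{{\mathbb Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\p}{{\overline{\pi^+_1}}}
\DeclareMathOperator{\dist}{dist}

\title[The positive trope classification]{A Short Proof of the Positive Trope Classification of Flow Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Hunton classified the minimal, aperiodic, one-dimensional flow spaces up to flow equivalence by inverse sequences of free groups and positive homomorphisms, taken up to positive trope equivalence. We give a short proof of their theorem, including its pointed form and the realisation of every primitive, proper sequence. Invariance comes from an approximation lemma, with no need to straighten a flow equivalence by an isotopy. Completeness and realisation both come from writing the space as an inverse limit of suspensions of full shifts, on which conjugation in a free group acts as a constant translation.
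\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{flow space} is a one-dimensional compact metrizable space $\mX$ on which $\mR$ acts continuously and with no fixed point. It is \emph{minimal} when all orbits are dense and \emph{aperiodic} when no orbit is periodic. Two flow spaces are \emph{flow equivalent} if some homeomorphism matches their oriented orbits. The basic examples are the suspensions of minimal homeomorphisms of the Cantor set, and among them the hulls of repetitive tilings of the line.

Clark and Hunton \cite{CH} found a complete invariant for the flow equivalence of minimal, aperiodic flow spaces. The purpose of this paper is to give a simpler proof of their theorem. The invariant and the statement are theirs.

Two earlier lines of work are close to the theorem. Barge and Diamond \cite{BD} classified the tiling spaces of primitive, aperiodic substitutions in one dimension. For Cantor systems, Herman, Putnam and Skau \cite{HPS} showed that ordered Bratteli diagrams classify pointed minimal systems up to conjugacy, a correspondence later made into an equivalence of categories in \cite{AEG}. The pointed statement below is the analogue of that result for flows. In the unpointed statement, homomorphisms are considered only up to conjugation, an idea which comes from Fox's work on shape \cite{Fox}.

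\begin{center}
$*$
\end{center}

\medskip
An \emph{expansion} of $\mX$ about a point $x_\bullet$ presents $\mX$ as an inverse limit of oriented wedges of circles, with $x_\bullet$ lying over every wedge point. Taking fundamental groups gives an inverse sequence $\p(\mX,x_\bullet)$ of free groups with preferred bases, in which letters are sent to positive words. Two such sequences are \emph{pro-equivalent} if they are joined by a commutative zigzag of positive homomorphisms. They are \emph{positive trope equivalent} if they are joined by a zigzag which commutes up to conjugation. A primitive, proper sequence is called a \emph{PPS}. Precise definitions are in Section \ref{back}.

In \cite{CH}, invariance is deduced from a rigidity theorem, which isotopes a flow equivalence until it is given by an exactly commuting diagram of maps between wedges. But the invariant sees only homotopy classes, so an approximately commuting diagram is enough. Such diagrams are a standard tool for inverse limits, going back at least to Mioduszewski \cite{Mi} and familiar in shape theory \cite{MS}. The one thing to be added is positivity. We obtain it in Section \ref{compare} by lifting each circle of one expansion to an orbit segment and projecting that segment to the other expansion. This treats the pointed and unpointed cases at once.

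For completeness we keep two ideas from \cite{CH}: a flow space is a limit of tiling spaces, and conjugating a substitution shifts the tilings which it produces. We make two changes. First, we use the space of \emph{all} tilings on each alphabet in place of a minimal factor of $\mX$, so there are no subshifts to be identified with one another. Secondly, we pull the tile lengths back along the zigzag itself. Every map then commutes with translation, each conjugation becomes translation by a single real number, and the flow equivalence is given by a formula. The same model puts a flow on the limit of any PPS. This replaces the construction of matchbox charts and the appeal to the orientability theorem of \cite{AHO}.

Here is the statement, which is \cite[Theorem 1.1]{CH} together with the facts needed for it to make sense.

\begin{theorem}[Clark--Hunton]\label{main}
A minimal, aperiodic flow space $\mX$ has an expansion about each point $x_\bullet$, and $\p(\mX,x_\bullet)$ is always a PPS. The following hold for arbitrary choices of base points and expansions.
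\begin{enumerate}
\item Two minimal, aperiodic flow spaces $\mX$, $\mY$ are flow equivalent exactly when $\p(\mX,x_\bullet)$ and $\p(\mY,y_\bullet)$ are positive trope equivalent.
\item Let $\mX$, $\mY$ be any flow spaces with expansions about $x_\bullet$, $y_\bullet$. There is a flow equivalence taking $x_\bullet$ to $y_\bullet$ exactly when $\p(\mX,x_\bullet)$ and $\p(\mY,y_\bullet)$ are pro-equivalent.
\item Every PPS is pro-equivalent to $\p(\mX,x_\bullet)$ for some minimal, aperiodic flow space $\mX$.
\item Consequently $\p$ induces a bijection from the flow equivalence classes of minimal, aperiodic flow spaces to the positive trope classes of PPS's.
\end{enumerate}
\end{theorem}

No result of \cite{CH} is used in the proof. Besides elementary facts about graphs and inverse limits, we quote only the suspension theorem of Keynes and Sears. It is also the starting point of \cite{CH}, and here it serves only to show that expansions exist.

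\section{Background}\label{back}

This section fixes notation and recalls the definitions of \cite{CH}.

\subsection{Flow spaces and suspensions.}
We write $t.x$ for the action of $t\in\mR$ on $x$. A \emph{flow equivalence} is a homeomorphism $h\colon\mX\to\mY$ such that, for each $x$, we have $h(t.x)=\theta_x(t).h(x)$ for some increasing homeomorphism $\theta_x$ of $\mR$. It is a \emph{conjugacy} if $h(t.x)=t.h(x)$ throughout. The \emph{suspension} of a homeomorphism $T$ of $Z$ is the space $Z\times[0,1]/(z,1)\sim(Tz,0)$, with the flow moving the second coordinate at unit speed.

\begin{theorem}[Keynes--Sears \cite{KS}]\label{KS}
Every flow space is flow equivalent to the suspension of a homeomorphism of a compact, metrizable, zero-dimensional space.
\end{theorem}

\subsection{Wedges and expansions.}
A \emph{wedge} $W$ is a finite, non-empty family of oriented circles joined at one point $w$. We regard the circles as the letters of an alphabet, so that $\pi_1(W,w)$ is the free group on that alphabet. A path in $W$ is \emph{positive} if it is locally injective and follows the orientations. A map of wedges is \emph{positive} if it preserves wedge points and sends each circle to a positive loop. A \emph{projection} of a flow space is a continuous surjection $p\colon\mX\to W$ such that every path $t\mapsto p(t.x)$ is positive.

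\begin{defn}
An \emph{expansion} $(X_n,f_n,p_n)$ of $\mX$ about $x_\bullet$ consists of wedges $(X_n,x_n)$, positive maps $f_n\colon X_{n+1}\to X_n$ and projections $p_n\colon(\mX,x_\bullet)\to(X_n,x_n)$, for $n\geq1$, such that $p_n=f_np_{n+1}$ and the induced map $\mX\to\varprojlim X_n$ is a homeomorphism.
\end{defn}

We identify $\mX$ with the limit and write $f_{n,m}=f_n\cdots f_{m-1}$; the same convention applies to other inverse sequences. The maps $f_n$ are automatically onto, and any subsequence of an expansion is an expansion. By compactness, the largest diameter of a fibre of $p_n$ tends to $0$. In particular, the sets $p_n^{-1}(x_n)$ shrink to $x_\bullet$.

\subsection{Inverse sequences of free groups.}
Consider free groups on finite, non-empty alphabets. A homomorphism $\sigma$ between two of them is \emph{positive} if it sends each letter to a word with no inverse letters, and \emph{non-erasing} if none of these words is empty. A positive $\sigma$ is called
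\begin{itemize}
\item \emph{bordered} if the images of the letters are non-empty and have a common first letter and a common last letter;
\item \emph{proper} if it is bordered and each image has at least two letters;
\item \emph{primitive} if the image of each letter contains every letter of the target.
\end{itemize}
Let $G_\bullet=(G_n,\sigma_n)$ be an inverse sequence of such groups and positive homomorphisms, with alphabets $\cA_n$. We call it bordered, proper or primitive if for each $n$ some $\sigma_{n,m}$ with $m>n$ has that property. A \emph{PPS} is a sequence which is primitive and proper. Applying $\pi_1$ to an expansion of $\mX$ about $x_\bullet$ gives a sequence with non-erasing bonding maps, denoted $\p(\mX,x_\bullet)$.

\begin{defn}
A \emph{conjugate zigzag} between $G_\bullet=(G_n,\sigma_n)$ and $H_\bullet=(H_n,\tau_n)$ is a diagram of positive homomorphisms
\[
\begin{tikzcd}[column sep=large]
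G_{m_1}\arrow[d,"d_1"'] & G_{m_2}\arrow[l]\arrow[d,"d_2"] & G_{m_3}\arrow[l]\arrow[d,"d_3"] & \cdots\arrow[l]\\
H_{n_1} & H_{n_2}\arrow[l]\arrow[lu,"u_1"'] & H_{n_3}\arrow[l]\arrow[lu,"u_2"'] & \cdots\arrow[l]
\end{tikzcd}
\]
with $(m_i)$ and $(n_i)$ strictly increasing, in which $u_id_{i+1}$ and $d_iu_i$ agree with $\sigma_{m_i,m_{i+1}}$ and $\tau_{n_i,n_{i+1}}$, respectively, up to inner automorphisms of their targets. If one exists, the sequences are \emph{positive trope equivalent}. If one exists which commutes exactly, they are \emph{pro-equivalent}.
\end{defn}

Conjugation is compatible with composition. Both relations are therefore instances of the usual isomorphism relation for inverse sequences in a category \cite{MS}. In particular they are equivalence relations, and a sequence is pro-equivalent to each of its subsequences.

\subsection{Lengths and tiling spaces.}
A \emph{metric wedge} $W$ has each of its circles parametrised by arc length, and carries the path metric. The lengths of the letters define a homomorphism $\ell\colon\pi_1(W,w)\to\mR$. A \emph{line} in $W$ is a positive path $\omega\colon\mR\to W$ of unit speed. Let $\cT(W)$ be the space of all lines, with the compact-open topology and the flow $(t.\omega)(s)=\omega(s+t)$. A line is the same thing as a tiling of $\mR$ by copies of the letters. Thus $\cT(W)$ is the suspension of the full shift under the ceiling function given by the lengths, and it is compact. It is the global tiling space of \cite{CH}.

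A positive map $f\colon W'\to W$ of metric wedges is \emph{length preserving} if it takes lines to lines. Then $\omega\mapsto f\omega$ is a continuous map $\cT(W')\to\cT(W)$ which commutes with the flows. Such maps arise in two ways. Any positive map into a metric wedge becomes length preserving once arc length is pulled back to its domain. Also, if $W'$ and $W$ are both metric, a positive homomorphism $\sigma$ of their fundamental groups with $\ell\sigma=\ell$ is induced by a unique length preserving map.

\section{Structure Theorems}\label{structure}

\subsection{The tiling model.}
Let $X_\bullet=(X_n,f_n)$ be an inverse sequence of metric wedges and length preserving maps, and let $\sigma_n=\pi_1(f_n)$. Write $\lambda_n$ for the length of the shortest circle of $X_n$, so that $0<\lambda_1\leq\lambda_2\leq\cdots$. The compact space
\[
\cT(X_\bullet)=\varprojlim\cT(X_n)
\]
carries the coordinatewise flow, and there is a continuous evaluation map
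\[
e\colon\cT(X_\bullet)\to\varprojlim X_n,\qquad e\big((\omega_n)_n\big)=(\omega_n(0))_n .
\]
The following lemma is a form of the border forcing argument of Kellendonk \cite{Ke} and Anderson and Putnam \cite{AP}.

\begin{lemma}\label{model}
If the sequence $(\sigma_n)$ is bordered, then $e$ is a homeomorphism.
\end{lemma}

\begin{proof}
Given $(z_n)\in\varprojlim X_n$, the sets $\{\omega\in\cT(X_n):\omega(0)=z_n\}$ form an inverse sequence of non-empty compact sets. Its limit is non-empty, so $e$ is onto.

For injectivity, take $(\omega_n)$ and $(\omega'_n)$ in $\cT(X_\bullet)$, and let $E$ be the closed set of times $t$ at which $\omega_n(t)=\omega_n'(t)$ for all $n$. It is enough to prove that $E$ is open. After a translation, we need only show that if $0\in E$ then $E$ contains a neighbourhood of $0$.

Suppose first that $\omega_n(0)\neq x_n$ for some $n$. Then $\omega_n$ avoids $x_n$ on an interval $I$ about $0$, and hence $\omega_m$ avoids $x_m$ on $I$ for all $m\geq n$. A line has no choice of direction away from the wedge point. So $\omega_m=\omega_m'$ on $I$ for all $m\geq n$, and therefore for all $m$.

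Otherwise $\omega_n(0)=x_n$ for every $n$. Given $n$, choose $m$ with $\sigma_{n,m}$ bordered. Both $\omega_n=f_{n,m}\omega_m$ and $\omega'_n=f_{n,m}\omega'_m$ traverse the common last letter just before time $0$ and the common first letter just after it. So they agree on $[-\lambda_1,\lambda_1]$, whatever $n$ is.

Thus $e$ is a continuous bijection of compact metrizable spaces.
\end{proof}

\begin{prop}\label{timechange}
Let $(X_n,f_n,p_n)$ be an expansion of a flow space $\mX$ about $x_\bullet$. Make $X_1$ a metric wedge in any way, and pull arc length back to each $X_n$.
\begin{enumerate}
\item Each circle $a\colon[0,1]\to X_n$ lifts to a positively oriented orbit segment $\gamma_a\colon[0,1]\to\mX$ with $p_n\gamma_a=a$.
\item For each $n$, the homomorphism $\sigma_{n,m}$ is bordered for all large $m$.
\item The map $e\colon\cT(X_\bullet)\to\mX$ is a flow equivalence.
\end{enumerate}
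\end{prop}

\begin{proof}
Each path $t\mapsto p_n(t.x)$ has infinite length in both time directions. Otherwise it would converge in one direction, and $p_n$ would be constant on the corresponding limit set of $x$. That set contains an orbit, along which $p_n$ is locally injective.

(1) Take a point of $\mX$ lying over the interior of $a$, and follow its orbit in each direction until the projection reaches $x_n$.

(2) Let $D$ be the open ball of radius $\lambda_n/2$ about $x_n$; it contains no whole circle. Choose $t_0>0$ with $p_n([0,t_0].x_\bullet)\subset D$. Then $p_n(t_0.x_\bullet)$ is in the interior of some circle $b$. Both conditions are open, so for large $m$ they hold with any $x\in p_m^{-1}(x_m)$ in place of $x_\bullet$. For such $x$, the first circle traversed by $p_n(t.x)$, $t\geq0$, is $b$. Taking $x=\gamma_a(0)$ shows that $\sigma_{n,m}(a)$ begins with $b$ for every $a\in\cA_m$. Reversing time gives a common last letter.

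(3) By (2) and Lemma \ref{model}, $e$ is a homeomorphism. Given $x\in\mX$, reparametrise its orbit by the arc length of its image in $X_1$, obtaining $\gamma\colon\mR\to\mX$ with $\gamma(0)=x$. Every $p_n\gamma$ is a line, so $\omega=(p_n\gamma)_n$ is the point $e^{-1}(x)$, and $e(s.\omega)=\gamma(s)$ for all $s$.
\end{proof}

\subsection{Minimal flow spaces and their sequences.}
The next criterion is due to \cite{CH}, and the argument for primitivity is essentially the one given there.

\begin{theorem}\label{pps}
A flow space $\mX$ with an expansion about $x_\bullet$ is minimal and aperiodic if and only if $\p(\mX,x_\bullet)$ is a PPS.
\end{theorem}

\begin{proof}
By Proposition \ref{timechange}(3) we may assume that all the paths $t\mapsto p_n(t.x)$ are lines.

Suppose the sequence is a PPS. If $\sigma_{n,m}$ is proper then $\lambda_m\geq2\lambda_n$, so $\lambda_m\to\infty$. The period of a periodic orbit would be at least $\lambda_m$ for all $m$, so $\mX$ is aperiodic. Every orbit runs round some circle of $X_m$, and if $\sigma_{n,m}$ is primitive its image under $p_n$ is therefore all of $X_n$. So every orbit meets every fibre of every $p_n$, and is dense.

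Conversely, suppose $\mX$ is minimal and aperiodic. Lifting a shortest circle of $X_m$ gives a point $z_m$ such that $z_m$ and $\lambda_m.z_m$ both lie in $p_m^{-1}(x_m)$. If $\lambda_m$ had a finite limit $\lambda$, then $\lambda.x_\bullet=x_\bullet$. Hence $\lambda_m\to\infty$, and by Proposition \ref{timechange}(2), $\sigma_{n,m}$ is proper for large $m$. Now fix $n$. By minimality and compactness, there is $R$ such that every orbit segment of duration at least $R$ meets the preimage of the interior of each circle of $X_n$. Once $\lambda_m\geq R$, this applies to $\gamma_a$ for all $a\in\cA_m$, and $\sigma_{n,m}$ is primitive.
\end{proof}

\begin{theorem}\label{realise}
Every PPS is pro-equivalent to the sequence of an expansion of a minimal, aperiodic flow space.
\end{theorem}

\begin{proof}
If $\sigma_{n,m}$ is primitive and $\sigma_{m,k}$ is proper, then $\sigma_{n,k}$ is both. Passing to a subsequence, we may assume that each $\sigma_n$ is both. Give the letters of $\cA_1$ length $1$, pull the lengths back, and realise the $\sigma_n$ by length preserving maps $f_n\colon X_{n+1}\to X_n$. These are onto by primitivity.

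Use Lemma \ref{model} to transfer the flow of $\cT(X_\bullet)$ to $\mX=\varprojlim X_n$. The coordinate maps $\mX\to X_n$ are onto and take orbits to lines. So the flow has no fixed point and these maps are projections. The space $\mX$ contains arcs and is an inverse limit of graphs, so it has dimension one. It is thus a flow space with the required expansion, and Theorem \ref{pps} applies.
\end{proof}

Finally, expansions are supplied by the usual Kakutani--Rokhlin towers, as in \cite{HPS} and \cite{CH}.

\begin{theorem}\label{exist}
A minimal flow space $\mX$ has an expansion about any given point $x_\bullet$.
\end{theorem}

\begin{proof}
By Theorem \ref{KS} we may take $\mX$ to be the suspension of a minimal homeomorphism $T$ of a zero-dimensional space $Z$. After a translation, $x_\bullet\in Z=Z\times\{0\}$. Choose successively finer finite clopen partitions $\cP_n$ of $Z$ with mesh tending to $0$, and let $B_n\in\cP_n$ contain $x_\bullet$. Every orbit visits $B_n$ in both time directions. For $z\in B_n$, with first return time $r(z)$, define the \emph{$n$-word} of $z$ to be the list of the members of $\cP_n$ containing $z,Tz,\dots,T^{r(z)-1}z$. It is locally constant in $z$, so only finitely many $n$-words occur.

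Let $X_n$ have a circle of length $r$ for each $n$-word with $r$ entries. For $z\in B_n$ and $0\leq t\leq r(z)$, let $p_n(t.z)$ be the point reached by travelling for time $t$ round the circle of the $n$-word of $z$. This defines $p_n$ continuously on finitely many compact towers, which cover $\mX$ and overlap only in $B_n$. So $p_n$ is a projection, and $p_n(x_\bullet)=x_n$.

The $(n+1)$-word of a point of $B_{n+1}$ determines the $n$-words of its successive visits to $B_n$ before it returns to $B_{n+1}$. Hence $p_n=f_np_{n+1}$ for a positive map $f_n$. For $z\in Z$ and $0\leq t<1$, the point $p_n(t.z)$ determines $t$ and the member of $\cP_n$ containing $z$. So $\mX\to\varprojlim X_n$ is injective. It is onto because $\mX$ is compact and each $p_n$ is onto.
\end{proof}

\section{Comparison of Expansions}\label{compare}

Throughout this section every circle has length at least $1$, and $\dist$ between maps is the uniform distance. Two points of a wedge at distance less than $1/2$ are joined by a unique shortest path, which depends continuously on them. So two maps into a wedge at distance less than $1/2$ are homotopic, by a homotopy which is stationary wherever they agree.

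A continuous map of wedges $d\colon W'\to W$, together with a \emph{connecting path} from $w$ to $d(w')$, induces a homomorphism $d_*\colon\pi_1(W',w')\to\pi_1(W,w)$. Up to conjugation, $d_*$ depends only on the homotopy class of $d$ and respects composition.

\begin{lemma}\label{approx}
Let $(X_m,f_m,p_m)$ be an expansion of $\mX$ about $x_\bullet$, let $q\colon\mX\to W$ be a projection, and let $\epsilon>0$. For all large $m$ there is a continuous map $d\colon X_m\to W$ such that
\[
d(x_m)=q(x_\bullet),\qquad \dist(dp_m,q)<\epsilon,
\]
and $d_*$ is positive for some connecting path. If $q(x_\bullet)=w$, the constant path will do.
\end{lemma}

\begin{proof}
Mark one interior point on each circle of $W$, avoiding $q(x_\bullet)$. The complement $U$ of the marks is open and contractible, and contains $w$ and $q(x_\bullet)$. Take any connecting path inside $U$. A loop at $q(x_\bullet)$ which crosses the marks finitely often then represents the word that records its signed crossings.

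Let $D\subset U$ be an open ball about $q(x_\bullet)$ of radius $\rho<\epsilon/3$. Take $m$ so large that $q$ maps every fibre of $p_m$ to a set of diameter less than $\rho$. For each circle $a$ of $X_m$, choose a lift $\gamma_a$ as in Proposition \ref{timechange}(1). Its ends lie in the same fibre as $x_\bullet$, so $q\gamma_a$ is a positive path with both ends in $D$. Choose $0<\delta<1/2$ such that $q\gamma_a$ maps $[0,\delta]$ and $[1-\delta,1]$ into $D$. Replace these two pieces by paths in $D$, so as to obtain a loop at $q(x_\bullet)$. Define $d$ on the circle $a$ to be this loop.

The loop crosses the marks exactly as $q\gamma_a$ does, always in the positive direction. So $d_*$ is positive. If $p_m(x)=a(t)$, then $x$ and $\gamma_a(t)$ lie in one fibre of $p_m$, and
\[
\dist\big(q(x),dp_m(x)\big)\leq\dist\big(q(x),q\gamma_a(t)\big)+\dist\big(q\gamma_a(t),da(t)\big)<\rho+2\rho .\qedhere
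\]
\end{proof}

\begin{theorem}\label{invariance}
Let $(X_m,f_m,p_m)$ and $(Y_n,g_n,q_n)$ be expansions of $\mX$ about $x_\bullet$ and of $\mY$ about $y_\bullet$, and let $h\colon\mX\to\mY$ be a flow equivalence. Then $\p(\mX,x_\bullet)$ and $\p(\mY,y_\bullet)$ are positive trope equivalent. If $h(x_\bullet)=y_\bullet$, they are pro-equivalent.
\end{theorem}

\begin{proof}
The maps $q_nh$ form an expansion of $\mX$ about $h^{-1}(y_\bullet)$, so we may assume that $\mX=\mY$ and that $h$ is the identity. We apply Lemma \ref{approx} to the two expansions alternately, starting with $n_1=1$.

Suppose the lemma has given us $d_i\colon X_{m_i}\to Y_{n_i}$ with $\dist(d_ip_{m_i},q_{n_i})<1/4$. Since $d_i$ is uniformly continuous, the lemma gives $n_{i+1}>n_i$ and $u_i\colon Y_{n_{i+1}}\to X_{m_i}$ with
\[
\dist(u_iq_{n_{i+1}},\,p_{m_i})<\tfrac14,\qquad
\dist(d_iu_iq_{n_{i+1}},\,d_ip_{m_i})<\tfrac14 .
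\]
So $d_iu_iq_{n_{i+1}}$ is at distance less than $1/2$ from $q_{n_i}=g_{n_i,n_{i+1}}q_{n_{i+1}}$. As $q_{n_{i+1}}$ is onto,
\[
\dist(d_iu_i,\,g_{n_i,n_{i+1}})<\tfrac12 .
\]
The same step with the expansions exchanged gives $m_{i+1}>m_i$ and $d_{i+1}$ with
\[
\dist(d_{i+1}p_{m_{i+1}},\,q_{n_{i+1}})<\tfrac14,\qquad
\dist(u_id_{i+1},\,f_{m_i,m_{i+1}})<\tfrac12 ,
\]
and the induction continues.

All triangles commute up to homotopy, so the positive homomorphisms $(d_i)_*$ and $(u_i)_*$ form a conjugate zigzag. If $x_\bullet=y_\bullet$, then all the maps and homotopies preserve wedge points and the connecting paths can be taken constant. In that case the zigzag commutes.
\end{proof}

\section{The Positive Trope: Completeness}\label{complete}

Conjugate substitutions produce the same tilings up to a shift. This familiar fact is also the key to the completeness proof in \cite{CH}. For length preserving maps it takes the following exact form.

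\begin{lemma}\label{shift}
Let $f,g\colon W'\to W$ be length preserving positive maps. Suppose there is $c\in\pi_1(W,w)$ with $f_*(v)=c^{-1}g_*(v)c$ for all $v$. Then
\[
f\omega=\ell(c).(g\omega)\qquad\text{for every }\omega\in\cT(W').
\]
\end{lemma}

\begin{proof}
The universal cover of $W$ is the Cayley tree of $\pi_1(W,w)$. Extend $\ell$ from its vertices linearly along its edges. Any lift of a line is a geodesic along which $\ell$ increases at unit rate.

Both sides of the formula commute with the flow, so we may assume $\omega(0)=w'$. Let $(t_k)_{k\in\mathbb Z}$ be the times at which $\omega$ passes through $w'$, in increasing order, and let $v_k\in\pi_1(W',w')$ be the class of the path followed by $\omega$ from time $0$ to time $t_k$. Lift $g\omega$ to $\alpha$ with $\alpha(0)=1$, and lift $f\omega$ to $\beta$ with $\beta(0)=c$. Then
\[
\alpha(t_k)=g_*(v_k),\qquad \beta(t_k)=c\,f_*(v_k)=g_*(v_k)\,c .
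\]
The distance between these two vertices does not depend on $k$. So the geodesics $\alpha$ and $\beta$ have the same two ends and, as they lie in a tree, the same image. Since $\ell(\alpha(t))=t$ and $\ell(\beta(t))=t+\ell(c)$, we have $\beta(t)=\alpha(t+\ell(c))$.
\end{proof}

\begin{theorem}\label{completeness}
Let $(X_m,f_m,p_m)$ and $(Y_n,g_n,q_n)$ be expansions of $\mX$ about $x_\bullet$ and of $\mY$ about $y_\bullet$. If $\p(\mX,x_\bullet)$ and $\p(\mY,y_\bullet)$ are positive trope equivalent, there is a flow equivalence $\mX\to\mY$. If they are pro-equivalent, there is one taking $x_\bullet$ to $y_\bullet$.
\end{theorem}

\begin{proof}
Write the sequences as $(G_i,\sigma_i)$ and $(H_i,\tau_i)$. Passing to subsequences, we may write the zigzag as
\[
H_1\xleftarrow{\ d_1\ }G_1\xleftarrow{\ u_1\ }H_2\xleftarrow{\ d_2\ }G_2\xleftarrow{\ u_2\ }\cdots,
\]
with $u_id_{i+1}$ conjugate to $\sigma_i$ and $d_iu_i$ conjugate to $\tau_i$. These composites are non-erasing, and hence so are $d_{i+1}$ and $u_i$. After discarding $H_1$ and $G_1$ and renumbering, all the maps are non-erasing.

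Give the letters of $H_1$ length $1$ and pull $\ell$ back along the zigzag. Every letter receives a positive length. Since $\mR$ is abelian, conjugation does not affect $\ell$, so $\ell\sigma_i=\ell$ and $\ell\tau_i=\ell$. Make $X_1$ and $Y_1$ metric wedges with these lengths, and pull arc length back along the $f_i$ and $g_i$. All circles then have the lengths just assigned. So $d_i$ and $u_i$ are induced by length preserving maps, which we denote by the same letters. Let $\cT$ be the limit, with its coordinatewise flow, of
\[
\cT(Y_1)\xleftarrow{\ d_1\ }\cT(X_1)\xleftarrow{\ u_1\ }\cT(Y_2)\xleftarrow{\ d_2\ }\cT(X_2)\xleftarrow{\ u_2\ }\cdots .
\]

A point of $\cT$ is determined by its coordinates $\omega_i\in\cT(X_i)$, which are subject only to $\omega_i=u_id_{i+1}\omega_{i+1}$. By Lemma \ref{shift}, this condition reads
\[
\omega_i=t_i.(f_i\omega_{i+1}),
\]
where $t_i\in\mR$ is the value of $\ell$ on the conjugating element. Put $s_1=0$ and $s_{i+1}=s_i+t_i$. The condition is then equivalent to $s_i.\omega_i=f_i(s_{i+1}.\omega_{i+1})$. Therefore
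\[
(\omega_i)_i\longmapsto(s_i.\omega_i)_i
\]
is a conjugacy $\cT\to\cT(X_\bullet)$. The coordinates in the spaces $\cT(Y_i)$ give a conjugacy $\cT\to\cT(Y_\bullet)$ in the same way. By Proposition \ref{timechange}(3), $\mX$ and $\mY$ are flow equivalent.

If the zigzag commutes, no translations are needed, and the conjugacy from $\cT(X_\bullet)$ to $\cT(Y_\bullet)$ is $(\omega_i)_i\mapsto(d_i\omega_i)_i$. Each $d_i$ preserves wedge points, so this takes $e^{-1}(x_\bullet)$ to $e^{-1}(y_\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The opening assertions are Theorems \ref{exist} and \ref{pps}. Parts (1) and (2) follow from Theorems \ref{invariance} and \ref{completeness}, and part (3) is Theorem \ref{realise}. By (1), the map in (4) is well defined and injective, and by (3) it is onto.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{invariance} and \ref{completeness} use neither minimality nor aperiodicity. The positive trope class therefore classifies all flow spaces which have an expansion about some point. Together, the two proofs also show that flow equivalent spaces of this kind have conjugate tiling models $\cT(X_\bullet)$ and $\cT(Y_\bullet)$, after passing to subsequences and choosing suitable lengths.

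The rigidity theorem of \cite[Section 5]{CH} says more than Theorem \ref{invariance}, since it describes a given flow equivalence up to isotopy. We have not reproved it, nor the characterisation of germinal equivalence which is derived from it there. The classification needs neither.

\begin{thebibliography}{AHO}

\bibitem[AHO]{AHO} J.~M. Aarts, C.~L. Hagopian and L.~G. Oversteegen, \emph{The orientability of matchbox manifolds}, Pacific J. Math. \textbf{150} (1991), 1--12.

\bibitem[AEG]{AEG} M. Amini, G.~A. Elliott and N. Golestani, \emph{The category of ordered Bratteli diagrams}, arXiv:1509.07246.

\bibitem[AP]{AP} J.~E. Anderson and I.~F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 509--537.

\bibitem[BD]{BD} M. Barge and B. Diamond, \emph{A complete invariant for the topology of one-dimensional substitution tiling spaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1333--1358.

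\bibitem[CH]{CH} A. Clark and J. Hunton, \emph{A complete invariant for flow equivalence}, arXiv:2410.08104.

\bibitem[Fo]{Fox} R.~H. Fox, \emph{On shape}, Fund. Math. \textbf{74} (1972), 47--71.

\bibitem[HPS]{HPS} R.~H. Herman, I.~F. Putnam and C.~F. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem[Ke]{Ke} J. Kellendonk, \emph{Noncommutative geometry of tilings and gap labelling}, Rev. Math. Phys. \textbf{7} (1995), 1133--1180.

\bibitem[KS]{KS} H.~B. Keynes and M. Sears, \emph{Modelling expansion in real flows}, Pacific J. Math. \textbf{85} (1979), 111--124.

\bibitem[MS]{MS} S. Marde\v{s}i\'c and J. Segal, \emph{Shape Theory: The Inverse System Approach}, North-Holland, Amsterdam, 1982.

\bibitem[Mi]{Mi} J. Mioduszewski, \emph{Mappings of inverse limits}, Colloq. Math. \textbf{10} (1963), 39--44.

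\end{thebibliography}

\end{document}
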